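\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Endpoint well-posedness and loss of regularity for Boltzmann]{Endpoint well-posedness and instantaneous loss of regularity for the Boltzmann equation with constant collision kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D Boltzmann equation with constant collision kernel in the weighted Sobolev spaces $L_v^{2,r}H_x^s$. For $r=s$, Chen and Holmer proved that the solution map is uniformly continuous if $s>1$ and is not if $\frac12<s<1$. We settle the endpoint and let $s$ and $r$ vary independently. For $s>0$, the forward problem with nonnegative data is well-posed in the sense of Hadamard if and only if $s\geq1$ and $r>1$. At $s=1$ the solution map is continuous but not uniformly continuous, and the backward problem is ill-posed. For all other exponents with $s>0$, a dense set of nonnegative data loses regularity instantly.
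\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Boltzmann equation models a dilute gas through the competition between free streaming and binary collisions. It has global weak solutions for large data \cite{DL}, but uniqueness and continuous dependence are known only under further assumptions. Our aim is to determine, for the constant collision kernel, how much Sobolev regularity and how much velocity decay well-posedness requires.

Methods from dispersive PDEs have brought this question within reach. T.~Chen, Denlinger, and Pavlovi\'c \cite{CDP1} proved local well-posedness with $s>1$ derivatives in $x$. X.~Chen and Holmer \cite{CH} then found that the solution map stops being uniformly continuous below $s=1$, although the scaling index is $s=\frac12$. X.~Chen, Shen, and Zhang \cite{CSZ1} extended this to soft potentials and to all $0\leq s<1$. Together with Guo \cite{CGSZ}, they treated hard spheres, by a construction that also applies to the constant kernel and allows a Gaussian weight on the data. See \cite{CSZ2} for a global theory when $s>1$, \cite{CSZ3} for unconditional uniqueness via hierarchies, and \cite{HLPZ} for small data in critical anisotropic Besov spaces with $\ell^1$ summation.

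Three questions remain. The first is what happens at $s=1$. The second is how large the velocity weight has to be. The third is whether the physical problem, with nonnegative data and positive time, is actually ill-posed below the threshold. The examples in \cite{CH,CSZ1,CGSZ} \emph{lose} norm as time increases. Forward in time they contradict uniform continuity, but neither existence nor continuity.

We work with
\begin{equation}\label{E:boltz}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_0,\qquad (x,v)\in\R^3\times\R^3,
\end{equation}
where $Q=Q^+-Q^-$ and
\[
Q^+(f,g)=\int_{\R^3}\int_{\mathbb S^2}\mathbf b(\cos\theta)f(v^*)g(u^*)\,d\omega\,du,\qquad Q^-(f,g)=f\rho[g],\qquad \rho[g]=\int_{\R^3}g\,du.
\]
Here $v^*=v-[\omega\cdot(v-u)]\omega$, $u^*=u+[\omega\cdot(v-u)]\omega$, and $\theta$ is the angle between $\omega$ and $v-u$. The choice $\mathbf b=\frac1{4\pi}$ gives the equation of \cite{CH}, with the unknown multiplied by $4\pi$. At no extra cost we allow any bounded even $\mathbf b\geq0$ with $\int_{\mathbb S^2}\mathbf b\,d\omega=1$.

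Let $\cH^{s,r}=L^{2,r}_vH^s_x$, and put
\[
\|f\|_{s,r}=\|\jv^r\langle\nabla_x\rangle^sf\|_{L^2_{xv}},\qquad \|f\|_{(\sigma)}=\|\mathbf 1_{|v|\leq1}\langle\nabla_x\rangle^\sigma f\|_{L^2_{xv}}.
\]
We state lower bounds in terms of $\|f\|_{(\sigma)}$, which is controlled by $\|f\|_{\sigma,r}$ for every $r$. We write $\nabla=\nabla_x$, $D=\partial_t+v\cdot\nabla$, $S(t)g(x,v)=g(x-tv,v)$, and $f^\#(t)=S(-t)f(t)$. Solutions are mild solutions in the sense of \cite{DL}.

\begin{definition}
Let $I\ni0$ be a compact interval. A measurable $f$ with $\rho[|f|]<\infty$ a.e.\ is a \emph{solution} of \eqref{E:boltz} on $I$ if, for a.e.\ $(x,v)$, the functions $Q^\pm(|f|,|f|)^\#$ are integrable on $I$ and
\begin{equation}\label{E:mild}
f^\#(t)=f_0+\int_0^tQ(f,f)^\#(\tau)\,d\tau\qquad\text{for all }t\in I.
\end{equation}
It is \emph{regular} if $f\in C(I;\cH^{k,k})$ for every $k$.
\end{definition}

\begin{definition}
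Equation \eqref{E:boltz} is \emph{well-posed} in $\cH^{s,r}$ if for each $R>0$ there is a $T>0$ with the following properties.
\begin{enumerate}
\item[(a)] (Existence) Every $f_0$ with $\|f_0\|_{s,r}\leq R$ has a solution $f\in C([-T,T];\cH^{s,r})$.
\item[(b)] (Uniqueness) On every subinterval containing $0$, uniqueness holds in some class that contains these solutions and all regular solutions.
\item[(c)] (Continuity) The map $f_0\mapsto f$ in (a) is continuous.
\end{enumerate}
It is \emph{forward well-posed} if the same holds on $[0,T]$ with all data and solutions required to be nonnegative. In either case we add the word \emph{uniformly} if the map in (c) is uniformly continuous.
\end{definition}

The notion used in \cite{CH} is uniform well-posedness with $r=s$ and with a Fourier restriction norm space as the class in (b).

\begin{theorem}[Main Theorem]\label{T:main}
Let $s\geq0$ and $r\in\R$.
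\begin{enumerate}
\item If $s>1$ and $r>1$, then \eqref{E:boltz} is uniformly well-posed and uniformly forward well-posed in $\cH^{s,r}$.
\item If $s=1$ and $r>1$, then \eqref{E:boltz} is forward well-posed in $\cH^{1,r}$, with $T\sim R^{-2}$. The solution is unique among all nonnegative solutions in $L^\infty([0,T];\cH^{1,r})$, and the solution map is Lipschitz in the $\cH^{0,r}$ norm.
\item If $s\leq1$ or $r\leq1$, then \eqref{E:boltz} is neither well-posed nor uniformly forward well-posed in $\cH^{s,r}$.
\item If $0<s<1$ or $r\leq1$, then \eqref{E:boltz} is not forward well-posed in $\cH^{s,r}$.
\end{enumerate}
\end{theorem}

Part (1) is essentially known and is included for completeness. It appears in \cite{CH} for $r=s$, and the corresponding local theory is in \cite{CDP1} for $r>3$, with a remark that $r>1$ suffices. For $s<1$, part (3) overlaps with \cite{CH,CSZ1,CGSZ}. To our knowledge the rest is new.

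On the diagonal $r=s$ of \cite{CH}, all four notions of well-posedness hold exactly when $s>1$. The failure of forward well-posedness at $s=r=1$ is caused by the weight, and any larger weight restores it. The only case that Theorem \ref{T:main} leaves undecided is non-uniform forward well-posedness for $s=0$ and $r>1$.

For $s>0$, part (4) comes from a stronger statement. We say that a nonnegative solution \emph{creates no mass} if $f(t)-S(t)f_0$ is bounded in $L^1_{xv}$ and has nonpositive integral for every $t$. For $f_0\in L^1$ this just says $\|f(t)\|_{L^1}\leq\|f_0\|_{L^1}$, which is true of the DiPerna--Lions solutions. The condition also holds, with integral zero, whenever $\rho[f]\in L^2_{tx}$, because $\|Q^\pm(f,f)\|_{L^1_{txv}}=\|\rho[f]\|_{L^2_{tx}}^2$.

\begin{theorem}[Instantaneous loss of regularity]\label{T:lossreg}
Let $s>0$, and assume that $s<1$ or $r\leq1$. Define $\sigma_*\in[0,s)$ by
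\[
\sigma_*=\tfrac13s(2s+1)\quad\text{if }r>1,\qquad\qquad\sigma_*=0\quad\text{if }r\leq1.
\]
\begin{enumerate}
\item[(a)] For every nonnegative $F_0\in C_c^\infty(\R^6)$ there is a $T>0$ with the following property. Given $\sigma>\sigma_*$ and $0<\varepsilon<T$, there is a nonnegative regular solution $f$ on $[0,T]$ such that $f_0\in C_c^\infty$ and
\[
\|f_0-F_0\|_{s,r}<\varepsilon,\qquad \|f(t)\|_{(\sigma)}>\varepsilon^{-1}\quad\text{for all }t\in[\varepsilon,T].
\]
\item[(b)] For every $f_0$ in a dense subset of the nonnegative cone of $\cH^{s,r}$, there are $T>0$ and a nonnegative solution $f$ on $[0,T]$ that creates no mass and satisfies
\[
\|f(t)\|_{(\sigma)}=\infty\qquad\text{for all }t\in(0,T]\text{ and all }\sigma>\sigma_*.
\]
On each interval $[0,T']\subset[0,T]$, it is the only nonnegative solution with datum $f_0$ that creates no mass. If $r>1$, these data can be taken compactly supported.
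\end{enumerate}
\end{theorem}

If $r>\frac32$, every $f\in L_t^\infty\cH^{0,r}$ has $\rho[f]\in L_t^\infty L^2_x$. The data in (b) then have no nonnegative solution at all in $L^\infty([0,T'];\cH^{s,r})$, for any $T'>0$. For $r>1$ the perturbations $f_0-F_0$ in (a) are supported in a fixed ball. Hence, as in \cite{CGSZ}, a Gaussian weight on the data does not help. We do not know whether the value $\frac13s(2s+1)$ is optimal.

The positive results rest on estimates for functions that are dominated pointwise by a free solution. On a time interval $I$, set
\[
\cM w=\esssup_{t\in I}|w^\#(t)|,\qquad \|w\|_{Y_r}=\|\cM w\|_{0,r},\qquad \|h\|_{W_r}=\|\jv^rh\|_{L^\infty_tL^6_xL^2_v}.
\]
Thus $|w(t)|\leq S(t)\cM w$. By Minkowski and Sobolev, $\|h\|_{W_r}\lesssim\|h\|_{L_t^\infty\cH^{1,r}}$.

\begin{theorem}[Endpoint bilinear estimates]\label{T:bilinear}
Let $r>1$. With constants independent of $I$,
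\begin{align}
\|Q^-(h,w)\|_{L^2_t\cH^{0,r}}&\lesssim\|w\|_{Y_r}\|h\|_{W_r},\label{E:loss}\\
\|Q^+(w,h)\|_{L^2_t\cH^{0,r}}+\|Q^+(h,w)\|_{L^2_t\cH^{0,r}}&\lesssim\|w\|_{Y_r}\|h\|_{W_r},\label{E:gain}\\
\|Q^+(w,h)\|_{L^2_t\cH^{0,0}}&\lesssim\|w\|_{Y_0}\|h\|_{W_r}.\label{E:gain0}
\end{align}
\end{theorem}

With $w=\nabla f$ and $h=f$, this controls three of the four terms in $\nabla Q(f,f)$. The fourth is $\rho[f]\nabla f$, and it obeys no such estimate. When $f\geq0$, however, this term damps $\nabla f$ along every characteristic, so it can be dropped from a bound on $\cM\nabla f$. The use of the sign of the loss term goes back to Kaniel and Shinbrot \cite{KS}, and it was combined with dispersive estimates in \cite{CDP2,HJ,CSZ2}. Suprema along characteristics appear in \cite{IS}. What we add is to apply both devices to the differentiated equation.

\subsection{Organization of the Paper}
We prove the loss term estimate in \S\ref{S:loss} from the velocity averaging lemma, and the gain term estimates in \S\ref{S:gain} from the Strichartz estimate. Parts (1) and (2) of Theorem \ref{T:main} are proved in \S\ref{S:well}. Parts (3) and (4) and Theorem \ref{T:lossreg} are proved in \S\ref{S:ill}. There we use the configuration discovered in \cite{CH}, in which converging tubes of particles absorb a nearly stationary packet. We modulate the tubes at a much finer scale than the packet, which makes absorption raise the Sobolev norm. We also send the velocity spread of the packet to zero, which lets the whole perturbation argument take place in $L^1_vL^\infty_x$.

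\section{Loss term bilinear estimate}\label{S:loss}

We need the following form of the $L^2$ averaging lemma \cite{GLPS}.

\begin{lemma}\label{L:avg}
Let $r>1$ and $s>1$. Then
\[
\|\rho[S(t)g]\|_{L^2_tL^3_x}\lesssim\|g\|_{0,r},\qquad\|\rho[S(t)g]\|_{L^2_tL^\infty_x}\lesssim\|g\|_{s,r}.
\]
\end{lemma}

\begin{proof}
Let $g$ be Schwartz, and denote the Fourier transform $x\mapsto\eta$ by a hat. Then
\[
\hat\rho(t,\eta)=\int_\R e^{-it|\eta|\lambda}G(\eta,\lambda)\,d\lambda,
\]
where $G(\eta,\lambda)$ is the integral of $\hat g(\eta,\cdot)$ over the plane $v\cdot\eta=\lambda|\eta|$. Since $r>1$, the integrals of $\jv^{-2r}$ over planes are uniformly bounded. Plancherel in $t$ and Cauchy--Schwarz on each plane give
\[
|\eta|\int|\hat\rho(t,\eta)|^2\,dt=2\pi\int|G(\eta,\lambda)|^2\,d\lambda\lesssim\int\jv^{2r}|\hat g(\eta,v)|^2\,dv.
\]
The first estimate now follows from $\dot H^{1/2}\subset L^3$, and the second from $|\eta|^{-1/2}\langle\eta\rangle^{-s}\in L^2(\R^3)$. By Fatou's lemma the first extends to all nonnegative $g\in\cH^{0,r}$, hence to all $g\in\cH^{0,r}$. The second then extends by density.
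\end{proof}

Because $|w(t)|\leq S(t)\cM w$, we obtain
\begin{equation}\label{E:rho}
\|\rho[|w|]\|_{L^2_tL^3_x}\lesssim\|w\|_{Y_r}.
\end{equation}
Estimate \eqref{E:loss} follows by H\"older's inequality in $x$.

\section{Gain term bilinear estimates}\label{S:gain}

Denote the Fourier transform $v\mapsto\xi$ by a tilde. It turns $S(t)$ into a hyperbolic Schr\"odinger group on $\R^6$, which is unitary on $L^2$ and has norm $O(|t|^{-3})$ from $L^1$ to $L^\infty$. As in \cite{CH}, the endpoint theorem of Keel and Tao \cite{KT} therefore gives
\begin{equation}\label{E:strichartz}
\|\widetilde{S(t)g}\|_{L^2_tL^3_{x\xi}}\lesssim\|g\|_{L^2_{xv}}.
\end{equation}
For $j=0,1$, let $Q_j$ be the gain operator with $\mathbf b$ replaced by $|\cos\theta|^j$. The next lemma is a version of an inequality of Alonso and Carneiro \cite{AC}. We give the proof because the range of exponents depends on $j$.

\begin{lemma}\label{L:holder}
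Let $2\leq p,q\leq\infty$ and $\frac1p+\frac1q=\frac12$. If $j=0$, assume also that $q>3$. Then, for nonnegative $f,g\in L^1_v+L^2_v$,
\[
\|Q_j(f,g)\|_{L^2_v}\lesssim\|\tilde f\|_{L^p_\xi}\|\tilde g\|_{L^q_\xi}.
\]
\end{lemma}

\begin{proof}
Multiplying $f$ and $g$ by $e^{-\epsilon|v|^2}$ does not increase the right side. By monotone convergence we may thus assume $f,g\in L^1$. Bobylev's identity \cite{B} reads
\[
\widetilde{Q_j(f,g)}(\xi)=\int_{\mathbb S^2}|\cos\vartheta|^j\tilde f(\xi^+)\tilde g(\xi^-)\,d\omega,\qquad\xi^-=(\xi\cdot\omega)\omega,\quad\xi^+=\xi-\xi^-,
\]
where $\vartheta$ is the angle between $\xi$ and $\omega$. Fix $\vartheta$. Consider the measure on pairs $(\xi,\omega)$ given by $d\xi$ times normalized arc length on the circle of directions at angle $\vartheta$ from $\xi$. It is rotation invariant, and $|\xi^+|=|\xi|\sin\vartheta$, $|\xi^-|=|\xi||\cos\vartheta|$. Its images under $\xi^+$ and $\xi^-$ are therefore $(\sin\vartheta)^{-3}d\xi$ and $|\cos\vartheta|^{-3}d\xi$. Minkowski in $\vartheta$, Jensen on the circle, and H\"older give the claim, with a constant proportional to
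\[
\int_0^\pi(\sin\vartheta)^{1-3/p}|\cos\vartheta|^{j-3/q}\,d\vartheta<\infty.\qedhere
\]
\end{proof}

Since $|v-v^*|=|\cos\theta||v^*-u^*|$, we have $|v|\leq2|v^*|+|\cos\theta||u^*|$. Hence, for $r\geq1$,
\begin{equation}\label{E:weight}
\jv^r|Q^+(f,g)|\lesssim Q_0(\jv^r|f|,|g|)+Q_1(|f|,\jv^r|g|).
\end{equation}
The cases $(p,q)=(2,\infty)$ and $(\infty,2)$ of Lemma \ref{L:holder} now show that
\begin{equation}\label{E:young}
\begin{aligned}
\|Q^\pm(f,g)\|_{L^2_v}&\lesssim\|f\|_{L^2_v}\|g\|_{L^1_v},\\
\|Q^\pm(f,g)\|_{L^{2,r}_v}&\lesssim\|f\|_{L^{2,r}_v}\|g\|_{L^1_v}+\|f\|_{L^1_v}\|g\|_{L^{2,r}_v}.
\end{aligned}
\end{equation}

\subsection{Proof of \eqref{E:gain} and \eqref{E:gain0}}
By monotonicity we may assume that $h\geq0$ and $w=S(t)g$ with $g\geq0$. Put $w_r=\jv^rw$ and $h_r=\jv^rh$. Inequality \eqref{E:weight} leaves four terms.

Suppose the weight falls on $w$. Sobolev's inequality in $\xi$ gives $\|\tilde h\|_{L^\infty_tL^6_{x\xi}}\lesssim\|h\|_{W_r}$. We apply Lemma \ref{L:holder} with $(p,q)=(3,6)$ and $(6,3)$, then H\"older in $x$, then \eqref{E:strichartz}:
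\[
\|Q_0(w_r,h)\|_{L^2_{txv}}+\|Q_1(h,w_r)\|_{L^2_{txv}}\lesssim\|\widetilde{w_r}\|_{L^2_tL^3_{x\xi}}\|\tilde h\|_{L^\infty_tL^6_{x\xi}}\lesssim\|g\|_{0,r}\|h\|_{W_r}.
\]
The bound on the first term, with $w$ in place of $w_r$, proves \eqref{E:gain0}.

Suppose the weight falls on $h$. We use $(p,q)=(2,\infty)$ and $(\infty,2)$, followed by Lemma \ref{L:avg}:
\[
\|Q_0(h_r,w)\|_{L^2_{txv}}+\|Q_1(w,h_r)\|_{L^2_{txv}}\lesssim\|\rho[w]\|_{L^2_tL^3_x}\|h_r\|_{L^\infty_tL^6_xL^2_v}\lesssim\|g\|_{0,r}\|h\|_{W_r}.
\]
This completes the proof of Theorem \ref{T:bilinear}.

\subsection{Estimates above the endpoint}

\begin{lemma}
Let $s>1$, $r>1$, and $k\geq2$, and put $\|h\|_V=\|\jv^kh\|_{L^2_vL^\infty_x}$. Then
\begin{align}
\|Q^\pm(S(t)g,S(t)h)\|_{L^2_t\cH^{s,r}}&\lesssim\|g\|_{s,r}\|h\|_{s,r},\label{E:sub}\\
\|Q^\pm(g,h)\|_{k,k}&\lesssim\|g\|_{k,k}\|h\|_V+\|g\|_V\|h\|_{k,k}.\label{E:tame}
\end{align}
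\end{lemma}

\begin{proof}
Let $B(g,h)=Q^\pm(S(t)g,S(t)h)$. Theorem \ref{T:bilinear} and the second estimate of Lemma \ref{L:avg} bound both $B(g,h)$ and $B(h,g)$ in $L^2_t\cH^{0,r}$ by $C\|g\|_{0,r}\|h\|_{s,r}$. With inhomogeneous Littlewood--Paley projections in $x$, write
\[
B(g,h)=\sum_{j\geq0}F_j,\qquad F_j=B(P_jg,P_{\leq j}h)+B(P_{<j}g,P_jh).
\]
Each $F_j$ has frequency $\lesssim2^j$, and $s>0$. Therefore
\[
\|B(g,h)\|_{L^2_t\cH^{s,r}}^2\lesssim\sum_j4^{js}\|F_j\|^2_{L^2_t\cH^{0,r}}\lesssim\|g\|_{s,r}^2\|h\|_{s,r}^2.
\]
Next, \eqref{E:young} and $L^{2,k}_v\subset L^1_v$ bound both $Q^\pm(g,h)$ and $Q^\pm(h,g)$ in $\cH^{0,k}$ by $C\|g\|_{0,k}\|h\|_V$. The same decomposition gives \eqref{E:tame}.
\end{proof}

\section{Well-posedness}\label{S:well}

Fix $r>1$ and write $Y=Y_r$, $W=W_r$, and $\|f\|_{Y^1}=\|f\|_Y+\|\nabla f\|_Y$. Then $\|f\|_W\lesssim\|f\|_{Y^1}$. Until \S\ref{SS:sub}, the time interval is $[0,T]$. Set
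\[
A_g(\tau,t)=\int_\tau^t\rho[g]^\#(t')\,dt'.
\]
For $g\in Y$, this is finite for a.e.\ $(x,v)$ by \eqref{E:rho}. The solution of $(D+\rho[g])w=H$ with $w(0)=w_0$ is
\begin{equation}\label{E:damped}
w^\#(t)=e^{-A_g(0,t)}w_0+\int_0^te^{-A_g(\tau,t)}H^\#(\tau)\,d\tau.
\end{equation}
If $g\geq0$, the exponentials are at most $1$, and hence
\begin{equation}\label{E:linear}
\|w\|_Y\leq\|w_0\|_{0,r}+T^{1/2}\|H\|_{L^2_t\cH^{0,r}}.
\end{equation}

\subsection{Existence at the endpoint}
Let $f_0\geq0$ and $\|f_0\|_{1,r}\leq R$. Give the set
\[
\mathcal B=\{g\geq0:\|g\|_{Y^1}\leq4R\}
\]
the metric of the Banach space $Y$. This set is closed. Indeed, if $g_n\in\mathcal B$ and $g_n\to g$ in $Y$, a subsequence of $\cM\nabla g_n$ has a weak limit $U$ in $\cH^{0,r}$, and passing to the limit in distributions gives $|\nabla g^\#|\leq U$.

For $g\in\mathcal B$, let $f=\Phi g\geq0$ solve
\[
(D+\rho[g])f=Q^+(g,g),\qquad f(0)=f_0.
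\]
By the Leibniz rule, \eqref{E:gain}, and \eqref{E:rho},
\[
\|Q^+(g,g)\|_{L^1_t\cH^{1,r}}\lesssim T^{1/2}R^2,\qquad\|\rho[g]\|_{L^1_tW^{1,3}_x}\lesssim T^{1/2}R.
\]
So $0\leq f^\#\leq G$, where $G=f_0+\int_0^TQ^+(g,g)^\#d\tau$ satisfies $\|G\|_{1,r}\leq R+CT^{1/2}R^2$. For fixed $v$, the function $e^{-A_g(\tau,t)}$ is bounded and has gradient in $L^3_x$. We may therefore differentiate \eqref{E:damped} by the product rule, which gives
\[
\cM\nabla f\leq|\nabla f_0|+\int_0^T|\nabla Q^+(g,g)|^\#d\tau+G\int_0^T|\nabla\rho[g]|^\#d\tau.
\]
For fixed $v$, the $L^2_x$ norm of the last term is at most $\|G\|_{L^6_x}\|\nabla\rho[g]\|_{L^1_tL^3_x}$. By Sobolev,
\[
\|\Phi g\|_{Y^1}\leq2R+CT^{1/2}R^2+CTR^3.
\]
Thus $\Phi$ maps $\mathcal B$ to itself if $T=cR^{-2}$ with $c=c(r)$ small.

Now let $f_i=\Phi g_i$ for $i=1,2$, possibly with different data of norm at most $R$. Then
\begin{equation}\label{E:diff}
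(D+\rho[g_1])(f_1-f_2)=Q^+(g_1-g_2,g_1)+Q^+(g_2,g_1-g_2)-Q^-(f_2,g_1-g_2).
\end{equation}
Theorem \ref{T:bilinear} and \eqref{E:linear} yield
\[
\|f_1-f_2\|_Y\leq\|f_1(0)-f_2(0)\|_{0,r}+CT^{1/2}R\|g_1-g_2\|_Y.
\]
For small $c$, the map $\Phi$ is a contraction. Its fixed point solves \eqref{E:boltz}, and any two such solutions satisfy
\begin{equation}\label{E:lip}
\|f_1-f_2\|_Y\leq2\|f_1(0)-f_2(0)\|_{0,r}.
\end{equation}

\subsection{Unconditional uniqueness}\label{SS:unique}
Suppose first that $f_1,f_2\in Y\cap W$ are solutions with the same datum and that $f_1\geq0$. Then \eqref{E:diff} holds with $g_i=f_i$. On $[0,T']$ it gives
\[
\|f_1-f_2\|_Y\lesssim(T')^{1/2}(\|f_1\|_W+\|f_2\|_W)\|f_1-f_2\|_Y.
\]
So $f_1=f_2$ on a short interval, and finitely many such steps cover $[0,T]$.

It remains to show that a nonnegative solution $f\in L^\infty_t\cH^{1,r}$ lies in $Y$ on intervals whose length depends only on $\|f\|_W$. Consider the order preserving linear operator
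\[
\mathcal Kw=\int_0^tS(t-\tau)Q^+(w,f)(\tau)\,d\tau.
\]
By \eqref{E:gain} and \eqref{E:gain0}, on such an interval it has norm at most $\frac12$ on both $Y_r$ and $Y_0$. Dropping the loss term gives $f\leq S(t)f_0+\mathcal Kf$. Now $\tilde f$ is bounded in $L^2_{x\xi}\cap L^6_{x\xi}$, hence in $L^3_{x\xi}$. Lemma \ref{L:holder} then shows that $Q^+(f,f)\in L^\infty_tL^2_{xv}$, so $f\in Y_0$. Iterating,
\[
0\leq f\leq\sum_{k<n}\mathcal K^k(S(t)f_0)+\mathcal K^nf.
\]
As $n\to\infty$, the sum converges in $Y_r$ and the last term tends to zero in $Y_0$. Hence $f\in Y_r$.

\subsection{Continuity}
Let $f\in\mathcal B$ be a solution, and put
\[
H_f=Q^+(\nabla f,f)+Q^+(f,\nabla f)-Q^-(f,\nabla f)\in L^2_t\cH^{0,r}.
\]
We have $\nabla Q(f,f)=H_f-\rho[f]\nabla f$, and the last term lies in $L^1_tL^{6/5}_x$ for a.e.\ $v$. Differentiating \eqref{E:mild} shows that $(D+\rho[f])\nabla f=H_f$ along almost every characteristic. Thus $\nabla f$ is given by \eqref{E:damped} with $g=f$ and $H=H_f$. Both $f^\#$ and $\nabla f^\#$ are continuous in $t$ for a.e.\ $(x,v)$, and both have majorants in $\cH^{0,r}$. Dominated convergence and the strong continuity of $S(t)$ give $f\in C([0,T];\cH^{1,r})$.

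Let $f_n\in\mathcal B$ be solutions with $f_n(0)\to f_0$ in $\cH^{1,r}$. By \eqref{E:lip}, $f_n\to f$ in $Y$. Since $f_n,f\geq0$, we have for $\tau\leq t$
\[
|e^{-A_{f_n}(\tau,t)}-e^{-A_f(\tau,t)}|\leq\kappa_n:=\min\Big(1,\int_0^T|\rho[f_n-f]|^\#dt'\Big).
\]
By \eqref{E:rho}, $\sup_v\|\kappa_n\|_{L^3_x}\to0$. Put $U=|\nabla f_0|+\int_0^T|H_f|^\#d\tau\in\cH^{0,r}$. Subtracting the formulas \eqref{E:damped} for $\nabla f_n$ and $\nabla f$ gives
\[
\|\nabla(f_n-f)\|_Y\leq\|f_n(0)-f_0\|_{1,r}+T^{1/2}\|H_{f_n}-H_f\|_{L^2_t\cH^{0,r}}+\|\kappa_nU\|_{0,r}.
\]
By Theorem \ref{T:bilinear}, the middle term is at most $CT^{1/2}R\|f_n-f\|_{Y^1}$, which is at most $\frac12\|f_n-f\|_{Y^1}$ for small $c$. The last term tends to zero by dominated convergence. Hence $f_n\to f$ in $Y^1$, and Theorem \ref{T:main}(2) is proved.

\subsection{The case $s>1$}\label{SS:sub}
On $[-T,T]$, let $\|f\|_{\mathcal X}=\|f(0)\|_{s,r}+\|Df\|_{L^1_t\cH^{s,r}}$. The space $\mathcal X$ embeds in $C_t\cH^{s,r}\cap Y\cap W$, and it contains the regular solutions by \eqref{E:tame}. Duhamel's formula writes its elements as superpositions of free solutions cut off in time. Minkowski and \eqref{E:sub} thus give
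\[
\|Q(f,g)\|_{L^1_t\cH^{s,r}}\lesssim T^{1/2}\|f\|_{\mathcal X}\|g\|_{\mathcal X}.
\]
For $T\sim R^{-2}$, the contraction principle yields existence, uniqueness in $\mathcal X$, and Lipschitz dependence. If $f_0\geq0$, the first paragraph of \S\ref{SS:unique} identifies this solution with the nonnegative one constructed above for $t\geq0$. This proves Theorem \ref{T:main}(1).

\section{Ill-posedness}\label{S:ill}

\subsection{A motivating calculation}
This subsection is heuristic and is not used in the proofs. A packet concentrated near $v=0$ can have size one in $L^2_v$ and almost no mass. It then neither moves nor disturbs a background solution $g$. Its profile $\phi(x)$ is simply multiplied by $e^{-\Gamma_g}$, where
\[
\Gamma_g(t,x)=\int_0^t\rho[g](\tau,x)\,d\tau.
\]
We call such a packet a probe. For $g$, take a beam of speed $N$ whose density on the ball $|x|\leq M^{-1}$ is stationary, has size one, and oscillates at frequency $K\gg M$. The beam has $\cH^{s,r}$ norm $K^{s+1/2}M^{-3/2}N^{r-1}$. A probe on that ball, normalized in $H^s$, acquires an $H^\sigma$ norm of order $K^\sigma M^{-s}$. With $N\sim1$ we can afford $K\approx M^{3/(2s+1)}$, which explains $\sigma_*$. If $r<1$, a large $N$ allows any $K$. At the endpoints $r=1$ and $s=1$, we spread the beam over many speeds or many widths and gain a logarithm.

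\subsection{Solutions in $L^1_vL^\infty_x$}
Let $I=[-T,T]$ with $T\leq1$. Define
\[
\bar f(v)=\esssup_{t,x}|f|,\qquad\|f\|_Z=\|\bar f\|_{L^1},\qquad\cN(f,g)=\int_0^tS(t-\tau)Q(f,g)(\tau)\,d\tau.
\]
We use the same notation $\bar f_0$ and $\|f_0\|_Z$ for functions independent of $t$.

\begin{lemma}\label{L:Z}
Solutions in $Z$ are unique, and the following hold.
\begin{enumerate}
\item[(i)] If $\|f_0\|_Z,\|g_0\|_Z\leq L$ and $LT\leq10^{-3}$, then $f_0$ and $g_0$ have solutions $f,g$ of $Z$ norm at most $2L$, and
\[
\|f-g-S(t)(f_0-g_0)\|_Z\leq\tfrac1{50}\|f_0-g_0\|_Z.
\]
\item[(ii)] Let $h=S(t)h_0+\cN(h,h)+F_{\rm err}$ with $\|h\|_Z\leq L$. If $\epsilon:=\|F_{\rm err}\|_Z+\|f_0-h_0\|_Z$ is at most $e^{-4L-2}$, then $f_0$ has a solution on $I$ with $\|f-h\|_Z\leq e^{4L+2}\epsilon$.
\item[(iii)] Let $f\in Z$ be a solution. If $f_0\geq0$, then $f\geq0$ for $t\geq0$. If $f_0\in C_c^\infty$, then $f$ is regular and
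\[
\|\bar f\|_{L^2}\leq C\|\bar f_0\|_{L^2},\qquad\|\nabla\rho[f]\|_{L^\infty}\leq C\|\nabla f_0\|_Z,
\]
where $C$ depends only on an upper bound for $\|f\|_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z(t)$ denote the norm on $[-t,t]$. Since $\int Q^\pm(F,G)\,dv=\int F\int G$,
\begin{equation}\label{E:Zbil}
\|\cN(f,g)\|_{Z(t)}\leq2\int_0^t\|f\|_{Z(\tau)}\|g\|_{Z(\tau)}\,d\tau.
\end{equation}
Gronwall's inequality gives uniqueness. In (i), the contraction principle gives the solutions and the bound $\|f-g\|_Z\leq2\|f_0-g_0\|_Z$. Then $\|\cN(f,f)-\cN(g,g)\|_Z\leq16LT\|f_0-g_0\|_Z$.

For (ii), solve
\[
w=S(t)(f_0-h_0)-F_{\rm err}+\cN(h,w)+\cN(w,h)+\cN(w,w)
\]
by iteration from $0$. By \eqref{E:Zbil} and induction, the iterates satisfy $\|w_n\|_{Z(t)}\leq\epsilon e^{(4L+2)t}\leq1$. Their successive differences are $O(C^n/n!)$. Take $f=h+\lim w_n$.

For (iii), write $f$ by \eqref{E:damped} with $g=f$ and $H=Q^+(f,f)$. If $f^-$ is the negative part of $f$, then $H\geq-Q^+(f^-,|f|)-Q^+(|f|,f^-)$. When $f_0\geq0$, Gronwall's inequality for the $Z$ norm of $f^-$ on $[0,t]$ gives $f^-=0$.

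Let $f_0\in C_c^\infty$ and $k\geq2$. Since $\cH^{k,k}\subset V$, estimate \eqref{E:tame} gives a local solution in $C_t\cH^{k,k}$. By Duhamel's formula its supremum in $(t,x)$ lies in $L^{2,k}_v\subset L^1_v$, so it equals $f$. By \eqref{E:young}, $\|Q(f,f)\|_V\lesssim\|f\|_Z\|f\|_V$. Gronwall's inequality bounds first the $V$ norm and then, through \eqref{E:tame}, the $\cH^{k,k}$ norm. So $f$ is regular on all of $I$. The bound on $\|\bar f\|_{L^2}$ follows from the first line of \eqref{E:young} and Gronwall. The bound on $\nabla\rho[f]$ follows from (ii), applied to $h=f$ and small $x$-translates of $f_0$.
\end{proof}

\subsection{Probes and beams}
Fix a smooth probability density $\zeta$ supported in the unit ball of $\R^3$. For $\phi\in C_c^\infty(\R^3)$ and $0<\delta\leq1$, define
\[
p_\delta(x,v)=\delta^{-3/2}\phi(x)\zeta(v/\delta),\qquad\Pi_\delta f=\delta^{-3/2}\int_{|v|\leq\delta}f\,dv.
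\]
Uniformly in $\delta$,
\begin{equation}\label{E:probe}
\|p_\delta\|_{s,r}\lesssim\|\phi\|_{H^s},\qquad\|p_\delta\|_Z=\delta^{3/2}\|\phi\|_{L^\infty},\qquad\|\Pi_\delta f\|_{H^\sigma}\lesssim\|f\|_{(\sigma)}.
\end{equation}

\begin{lemma}\label{L:probe}
Let $g\in Z$ be a solution on $I$ with datum $g_0\in C_c^\infty$. For $\delta\leq\delta_0$, the datum $g_0+p_\delta$ has a regular solution $f$ on $I$, and
\[
\sup_{t\in I}\|\Pi_\delta f(t)-\phi e^{-\Gamma_g(t)}\|_{L^\infty_x}\leq C\delta+C\|\bar g\|_{L^2(|v|\leq\delta)}.
\]
Here $C$ and $\delta_0$ depend only on $\phi$ and on an upper bound for $\|\bar g\|_{L^1}+\|\bar g\|_{L^2}+\|\nabla\rho[g]\|_{L^\infty}$. In particular, the right side tends to zero with $\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Z}, $f$ exists and is regular, and $w=f-g$ satisfies $\|w\|_Z\lesssim\delta^{3/2}$. Moreover
\[
(D+\rho[g])w=H:=Q^+(w,g)+Q^+(g,w)-g\rho[w]+Q(w,w).
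\]
We claim that $\int_{|v|\leq\delta}\bar H\,dv\lesssim\delta^{5/2}$. The last two terms contribute $O(\delta^3)$, because $\int_{|v|\leq\delta}\bar g\lesssim\delta^{3/2}$. For the first two, note that $|v^*|\leq\delta$ forces $|v-u||\cos\theta|=|v-v^*|$ to lie within $\delta$ of $|v|$. Under $d\omega$, the variable $\cos\theta$ is uniformly distributed. So these $\omega$ have measure $O(\delta/|v-u|)$. The change of variables $(v,u)\mapsto(v^*,u^*)$ now gives
\[
\int_{|v|\leq\delta}\big(Q^+(\bar w,\bar g)+Q^+(\bar g,\bar w)\big)dv\lesssim\delta\iint\frac{\bar w(v)\bar g(u)}{|v-u|}\,du\,dv\lesssim\delta\|w\|_Z\|\bar g\|_{L^1\cap L^2},
\]
which proves the claim.

Apply \eqref{E:damped}, in which $|A_g|\leq\|g\|_Z$. We get
\[
\Pi_\delta w(t,x)=\int\delta^{-3}\zeta\Big(\frac v\delta\Big)\phi(x-tv)\exp\Big(-\int_0^t\rho[g](\tau,x-(t-\tau)v)\,d\tau\Big)dv+O(\delta).
\]
This equals $\phi e^{-\Gamma_g}+O(\delta)$, since $\phi$ and $\rho[g]$ are Lipschitz in $x$. Finally, $|\Pi_\delta g|\lesssim\|\bar g\|_{L^2(|v|\leq\delta)}$ by Cauchy--Schwarz.
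\end{proof}

We turn to the beams. Fix $\chi\in C_c^\infty((-4,4);[0,1])$ with $\chi=1$ on $[-3,3]$, and a probability density $\zeta_1\in C_c^\infty((-1,1))$. A beam is determined by an aperture $\alpha\in(0,1]$, a probability density $\mu\in C_c^\infty((1,\infty))$, and a nonnegative cross section $\Theta\in C_c^\infty(\R^2)$. Put
\[
\psi(v)=\frac{\mu(v_3)}{\alpha v_3^2}\,\zeta_1\Big(\frac{v_1}{\alpha v_3}\Big)\zeta_1\Big(\frac{v_2}{v_3}\Big),\qquad y(x,v)=\Big(x_1-\frac{v_1}{v_3}x_3,\ x_2-\frac{v_2}{v_3}x_3\Big),
\]
and define
\[
\beta(x,v)=\psi(v)\,\chi(x_3/v_3)\,\Theta(y(x,v)).
\]
Then $0\leq\beta\in C_c^\infty(\R^6)$, $\int\psi=1$, and $\|\beta\|_Z\leq\|\Theta\|_{L^\infty}$. On the support of $\psi$ we have $|y(x,v)|\leq3|x|$ and $y(x-tv,v)=y(x,v)$. Hence
\begin{equation}\label{E:beamrho}
\rho[S(t)\beta](x)\leq\int\psi(v)\Theta(y(x,v))\,dv,\qquad\text{with equality if }|t|,|x|\leq1.
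\end{equation}
On that support, the linear map $x\mapsto(y,x_3)$ and its inverse are uniformly bounded, and $\jv\sim v_3$. So $\|\beta(\cdot,v)\|_{H^s}\lesssim\psi(v)v_3^{1/2}\|\Theta\|_{H^s}$ for $s\geq0$. Integrating in $v$,
\begin{equation}\label{E:beamnorm}
\|\beta\|_{s,r}^2\lesssim\alpha^{-1}\|\Theta\|_{H^s(\R^2)}^2\int z^{2r-1}\mu(z)^2\,dz.
\end{equation}
If $r\leq1$, the last integral can be made arbitrarily small. Indeed, smooth approximations of $(z\ln N)^{-1}\mathbf 1_{[1,N]}(z)$ satisfy
\begin{equation}\label{E:mu}
\int z\mu(z)^2\,dz\leq\frac2{\ln N}.
\end{equation}

\subsection{Failure of uniform continuity and backward norm inflation}

\begin{proposition}\label{P:endpoint}
Let $0\leq s\leq1$, $r\in\R$, $0<T\leq1$, and $R,\Lambda>0$. For large $n$ there are regular solutions $f_n,h_n$ on $[-T,T]$ with nonnegative data such that
\[
\|h_n(0)\|_{s,r}\leq R,\qquad\|f_n(0)-h_n(0)\|_{s,r}\to0,
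\]
and, with $c=c(s,r)>0$,
\[
\liminf_n\|f_n(T)-h_n(T)\|_{(s)}\geq cR(1-e^{-\Lambda T}),\qquad\liminf_n\|f_n(-T)\|_{(s)}\geq cRe^{\Lambda T}.
\]
\end{proposition}

\begin{proof}
Choose smooth $\Theta_n:\R^2\to[0,1]$, supported in $|y|\leq2/n$ and equal to $1$ near $0$, with $\|\Theta_n\|_{H^1}\to0$. For example, mollify $\min\big(1,\frac1{\ln n}\ln_+\frac1{n|y|}\big)$. Let $\beta_n$ be the beam with this cross section, $\alpha=1$, and a fixed $\mu$. By \eqref{E:beamnorm}, $\|\beta_n\|_{s,r}\to0$.

We first show that these beams barely interact with themselves. We have
\[
S(\tau)\beta_n(x+\tau v,u)\leq\psi(u)\,\mathbf 1\{|y(x,u)+\tau y(v,u)|\leq2/n\}.
\]
For every $x$, the set of $\tau\in I$ on which the indicator is nonzero has measure at most
\[
\ell_n(v,u)=\min\Big(2,\frac4{n|y(v,u)|}\Big).
\]
Consequently
\[
\|\cN(S(t)\beta_n,S(t)\beta_n)\|_Z\lesssim\iiint\big[\psi(v^*)\psi(u^*)\ell_n(v,v^*)+\psi(v)\psi(u)\ell_n(v,u)\big]d\omega\,du\,dv.
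\]
Now $y(v,u)=0$ only if $v\times u=0$. Also $v\times v^*=-[\omega\cdot(v-u)]\,v\times\omega$ vanishes only on a null set. By dominated convergence, the integral tends to zero.

Apply Lemma \ref{L:Z}(ii) with $h=\Lambda S(t)\beta_n$. For large $n$, the datum $\Lambda\beta_n$ has a solution $g_n$ on $I$, and $\|g_n-\Lambda S(t)\beta_n\|_Z\to0$. By \eqref{E:beamrho}, there is a ball $U_n$ about the origin such that
\[
\Gamma_{g_n}(t,x)=\Lambda t+o(1)\qquad\text{uniformly for }t\in I,\ x\in U_n.
\]
Take $\phi=c_1RM^{3/2-s}\chi(M|x|)$, with $M=M_n\geq1$ so large that $\phi$ is supported in $U_n$. For small $c_1=c_1(s,r)$, we have $\|p_\delta\|_{s,r}\leq R$. With $q=6/(3-2s)$, we also have $\|\phi\|_{L^q}\gtrsim R$ and $H^s\subset L^q$.

Let $f_n$ and $h_n$ have data $\Lambda\beta_n+p_\delta$ and $p_\delta$. Apply Lemma \ref{L:probe} with $g=g_n$ and with $g=0$, taking $\delta=\delta_n$ small. Uniformly on $I\times U_n$,
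\[
\Pi_\delta f_n=\phi e^{-\Lambda t+o(1)}+o(1),\qquad\Pi_\delta h_n=\phi+o(1).
\]
Take $L^q(U_n)$ norms at $t=\pm T$ and use \eqref{E:probe}.
\end{proof}

\subsection{Forward norm inflation}
In this subsection and the next, $s$, $r$, and $\sigma_*$ are as in Theorem \ref{T:lossreg}. We measure the perturbation in the stronger norm
\[
\|f_0\|_E=\|f_0\|_{s,r}+\|f_0\|_Z+\|\rho[S(t)|f_0|]\|_{L^2([0,1]\times\R^3)}.
\]
The following proposition contains Theorem \ref{T:lossreg}(a).

\begin{proposition}\label{P:inflation}
Let $0\leq F_0\in C_c^\infty$, $\|F_0\|_Z<L$, and $T=\min(1,10^{-3}/L)$. Let $\sigma>\sigma_*$ and $0<\varepsilon<T$. There is a nonnegative $f_0\in C_c^\infty$ with $\|f_0\|_Z<L$ and $\|f_0-F_0\|_E<\varepsilon$ whose solution satisfies $\|f(t)\|_{(\sigma)}>\varepsilon^{-1}$ for all $t\in[\varepsilon,T]$. If $r>1$, then $f_0-F_0$ is supported in a fixed ball $B_0\subset\R^6$.
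\end{proposition}

\begin{proof}
Since $\sigma_*<1$, we may assume $\sigma\leq1$. Choose $m>1$ such that $m\sigma>s$ and, if $r>1$, also $m(2s+1)<3$. The definition of $\sigma_*$ makes this possible. We will choose a small amplitude $a$, then a large $M$, and then a small $\delta$.

\emph{The beam.} Put
\[
K=M^m,\qquad\alpha=\frac M{100K},\qquad\Theta(y)=\chi(M|y|)(1+\cos Ky_1).
\]
Then $\|\beta\|_Z\leq2$ and $\|\Theta\|_{H^s}\lesssim K^s/M$. By \eqref{E:beamnorm},
\[
\|\beta\|_{s,r}^2\lesssim K^{2s+1}M^{-3}\int z^{2r-1}\mu^2\,dz.
\]
If $r>1$, fix $\mu$ with support in $(1,2)$. If $r\leq1$, use \eqref{E:mu} to choose $\mu$ with $\int z\mu^2\leq K^{-2s-1}$. In both cases $\|\beta\|_{s,r}\to0$ as $M\to\infty$.

Under the probability measure $\psi\,dv$, the slopes $v_1/v_3$ and $v_2/v_3$ are independent, with densities $O(\alpha^{-1})$ and $O(1)$. So \eqref{E:beamrho} gives
\[
\rho[S(t)\beta]\lesssim\min\Big(1,\frac1{\alpha M|x_3|}\Big)\min\Big(1,\frac1{M|x_3|}\Big),\qquad\int\rho[S(t)\beta]\,dx_1dx_2\lesssim M^{-2}.
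\]
Multiplying these bounds and integrating in $x_3$, we find $\|\rho[S(t)\beta]\|_{L^2_x}^2\lesssim M^{-3}\ln(1/\alpha)\to0$. Hence $\|\beta\|_E\leq3$ for large $M$.

\emph{The datum.} Let $\phi=aM^{3/2-s}\chi(M|x|)$ and $f_0=F_0+a\beta+p_\delta$. Then $\|p_\delta\|_{s,r}\lesssim a$, and the other two parts of $\|p_\delta\|_E$ tend to zero with $\delta$. We can therefore fix $a$ so that $\|F_0\|_Z+3a<L$ and $\|f_0-F_0\|_E<\varepsilon$ for all large $M$ and all $\delta$ small in terms of $M$. For such $\delta$ we also have $\|f_0\|_Z<L$. The claim about supports is clear.

\emph{The background.} Let $F$ and $g$ be the solutions with data $F_0$ and $F_0+a\beta$. If $|x|\leq1/M$ and $\psi(v)\neq0$, then $\chi(M|y|)=1$ and $|Ky_1-Kx_1|\leq\frac1{100}$. We combine \eqref{E:beamrho}, Lemma \ref{L:Z}(i), and the Lipschitz bound on $\rho[F]$. For large $M$ and $|x|\leq1/M$,
\[
\big|\rho[g](t,x)-\rho[F](t,0)-a(1+\cos Kx_1)\big|\leq\frac a{100}+\frac{2a}{50}+\frac CM\leq\frac a{10}.
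\]
Let $h=(\pi/K,0,0)$ and $\Omega=\{|x|\leq\frac1{2M}:\cos Kx_1\geq\frac12\}$. Since $K/M\to\infty$, we have $|h|\leq\frac1{2M}$ and $|\Omega|\gtrsim M^{-3}$. For $x\in\Omega$ and $t\in[\varepsilon,T]$,
\[
\Gamma_g(t,x)-\Gamma_g(t,x+h)\geq\tfrac45a\varepsilon,\qquad0\leq\Gamma_g\leq2LT\leq1.
\]

\emph{The probe.} We have $\phi=aM^{3/2-s}$ at both $x$ and $x+h$. Lemma \ref{L:probe} shows that, for small $\delta$,
\[
\Pi_\delta f(t,x+h)-\Pi_\delta f(t,x)\geq\tfrac15a^2\varepsilon M^{3/2-s}\qquad(x\in\Omega,\ t\in[\varepsilon,T]).
\]
For $0\leq\sigma\leq1$, Plancherel gives $\|u(\cdot+h)-u\|_{L^2}\leq2|h|^\sigma\|u\|_{H^\sigma}$. Together with \eqref{E:probe}, this yields
\[
\|f(t)\|_{(\sigma)}\gtrsim K^\sigma a^2\varepsilon M^{-s}=a^2\varepsilon M^{m\sigma-s}.
\]
The right side tends to infinity with $M$.
\end{proof}

\subsection{Loss of regularity for a fixed datum}
We first identify the solution, by a weak--strong uniqueness argument in the spirit of Lions \cite{L}.

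\begin{lemma}\label{L:ws}
Let $g\in Z$ be a nonnegative solution on $[0,T]$ with $\rho[g]\in L^2_{tx}$. Every nonnegative solution $f$ that has the same datum and creates no mass is equal to $g$.
\end{lemma}

\begin{proof}
Put $w=\max(g-f,0)$. The difference $f-g$ is bounded in $L^1_{xv}$ and has nonpositive integral, so $\|f-g\|_{L^1}\leq2\|w\|_{L^1}$. Since $f\geq g-w\geq0$,
\[
Q^+(g,g)-Q^+(f,f)\leq Q^+(w,g)+Q^+(g,w).
\]
Where $g>f$, we also have $f\rho[f]-g\rho[g]\leq g\rho[|f-g|]$. Along almost every characteristic, therefore,
\[
Dw\leq Q^+(w,g)+Q^+(g,w)+g\rho[|f-g|].
\]
Integration gives $\|w(t)\|_{L^1}\leq4\|g\|_Z\int_0^t\|w\|_{L^1}d\tau$. Hence $w=0$ and $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lossreg}(b)]
Nonnegative test functions are dense in the nonnegative cone of $\cH^{s,r}$. It is enough to approximate one of them, say $F_0$. Fix $L>\|F_0\|_Z$ and $T=\min(1,10^{-3}/L)$. Let $\mathcal E$ be the closure of the nonnegative test functions in the Banach space $E$. If $r>1$, use only the test functions supported in a fixed ball containing $B_0$ and the support of $F_0$. The set $\mathcal U=\{f_0\in\mathcal E:\|f_0\|_Z<L\}$ is open in $\mathcal E$, so it is a Baire space. By Lemma \ref{L:Z}, each $f_0\in\mathcal U$ has a nonnegative solution $f\in Z$ on $[0,T]$, which depends continuously on $f_0$.

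We check that $\rho[f]\in L^2_{tx}$. Suppose first that $f_0$ is a test function, so that this norm is finite. We have $f\leq S(t)f_0+G$ with $G=\int_0^tS(t-\tau)Q^+(f,f)\,d\tau$, and
\[
\|\rho[G](t)\|_{L^1_x}\leq\|\rho[f]\|_{L^2_{tx}}^2,\qquad\|\rho[G](t)\|_{L^\infty_x}\leq4L^2T.
\]
Thus $\|\rho[G]\|_{L^2_{tx}}\leq2LT\|\rho[f]\|_{L^2_{tx}}$, which gives $\|\rho[f]\|_{L^2_{tx}}\leq2\|f_0\|_E$. Fatou's lemma extends this bound to all of $\mathcal U$. So $f$ creates no mass, and Lemma \ref{L:ws} gives the uniqueness statement.

Now define
\[
\mathcal F_n=\big\{f_0\in\mathcal U:\|f(t)\|_{(\sigma_*+1/n)}\leq n\text{ for some }t\in[T/n,T]\big\}.
\]
This set is closed in $\mathcal U$. Indeed, suppose that data in $\mathcal F_n$ converge, with solutions $f_k$ and times $t_k$. Along a subsequence $t_k\to t$, and then $f_k(t_k)\to f(t)$ in distributions. The bound passes to the limit by weak lower semicontinuity. By Proposition \ref{P:inflation} and the density of test functions in $\mathcal U$, the set $\mathcal F_n$ has empty interior. Baire's theorem shows that $\mathcal U\setminus\bigcup_n\mathcal F_n$ is dense in $\mathcal U$. For a datum in this set, and for $t\in(0,T]$ and $\sigma>\sigma_*$, we have $\|f(t)\|_{(\sigma)}>n$ for all large $n$. Hence $\|f(t)\|_{(\sigma)}=\infty$.
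\end{proof}

\subsection{Proof of Theorem \ref{T:main}(3) and (4)}
By the uniqueness requirement, any solution map must agree with the regular solutions constructed above.

Let $0\leq s\leq1$. Proposition \ref{P:endpoint} with $\Lambda=1/T$ rules out uniform forward well-posedness. With $R$ small and $\Lambda$ large, it shows that a solution map on $[-T,T]$ cannot be continuous at $0$.

Let $s>0$, and suppose that $s<1$ or $r\leq1$. Theorem \ref{T:lossreg}(a) with $F_0=0$ shows that the solution map is discontinuous at $0$, already for nonnegative data and positive times. This completes part (3), and proves part (4) except when $s=0$ and $r\leq1$.

In that last case, fix $R>0$ and $0<T\leq10^{-3}$. Let $\beta_n$ be the beams with $\alpha=1$, $\Theta=\chi(|y|)$, and $\int z\mu_n^2\,dz\to0$. Then
\[
\|\beta_n\|_{0,r}+\|\bar\beta_n\|_{L^2}\to0,\qquad\|\beta_n\|_Z\leq1,\qquad\|\nabla\beta_n\|_Z\lesssim1.
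\]
Let $g_n$ be the corresponding solutions. By Lemma \ref{L:Z} and \eqref{E:beamrho}, we have $\rho[g_n]\geq\frac12$ for $|x|\leq1$ and $\|\bar g_n\|_{L^2}\to0$. Moreover, the constants in Lemma \ref{L:probe} are uniform in $n$. Fix a nonzero $\phi\geq0$ supported in the unit ball, so small that $\|p_\delta\|_{0,r}\leq R/2$ for all $\delta$. Let $f_n$ and $h$ have data $\beta_n+p_\delta$ and $p_\delta$. Lemma \ref{L:probe} gives
\[
\liminf_n\|\Pi_\delta(h-f_n)(T)\|_{L^2}\geq(1-e^{-T/2})\|\phi\|_{L^2}-C\delta.
\]
The right side is positive for a fixed small $\delta$. So the forward solution map is discontinuous at $p_\delta$, and the proof is complete.\qed

\end{document}
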